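\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\sm}{\smallsetminus}
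\newcommand{\UA}{\operatorname{UA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{A criterion for uniform Diophantine approximation\\ with restrictions via pairwise intersections of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khintchine and Jarn\'{\i}k constructed dense sets of totally irrational $m\times n$ matrices $A$ that are uniformly approximable at any prescribed rate. Hong, Kleinbock and Neckrasov (2026) used total density to find sufficient conditions for this to persist when the approximating vectors $(\p,\q)$ are confined to a set $E$. We give a condition that is sufficient for every $E$ and necessary for every locally finite $E$: the matrices for which $A\q=\p$ has two non-proportional solutions in $E$ must be dense. It is strictly weaker than the existence of a totally dense subcollection, and it produces sets of Hausdorff dimension at least $m(n-2)$, which is best possible. When $E$ consists of integer vectors, density of non-trivial examples at a single rate $o(1/t)$ already implies their density at all rates.
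\end{abstract}

\section{Introduction}

{\it Theorems labelled by letters are quoted from the literature; numbered statements are proved here.}

\subsection{Khintchine's construction and total density}

Fix $m\ge1$ and $n\ge2$, and let $\mr$ be the space of real $m\times n$ matrices. We write $|\cdot|$ and $\|\cdot\|$ for the supremum and Euclidean norms. The letters $U,V,W$ always denote nonempty open subsets of $\mr$, and $\psi:\R_{>0}\to\R_{>0}$ is always non-increasing.

\begin{definition}
Let $E\subseteq\R^m\times(\R^n\sm\{0\})$. A matrix $A$ is \underline{$\psi$-uniform with respect to $E$}, written $A\in\UA_E(\psi)$, if the system
\begin{equation}\label{system}
|A\q-\p|\le\psi(t),\qquad |\q|\le t
\end{equation}
has a solution $(\p,\q)\in E$ for every large enough $t$.
\end{definition}

Every point of a subspace $L_{\p,\q}:=\{A:A\q=\p\}$ with $(\p,\q)\in E$ is trivially $\psi$-uniform. Let $\UA^*_E(\psi)$ be what is left of $\UA_E(\psi)$ after these subspaces are removed. Call a subset of $\mr$ \underline{thin} if it is covered by countably many real analytic submanifolds of positive codimension. We want to know for which $E$ it is true that
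\begin{equation}\label{KJ}
\UA_E(\psi)\sm R\ \text{ is uncountable and dense for every $\psi$ and every thin set $R$.}
\end{equation}

For $E=\Z^m\times(\Z^n\sm\{0\})$, with $R$ the union of the rational hyperplanes, this is the theorem of Khintchine \cite{Kh} and Jarn\'{\i}k \cite{J}. Their construction was put in abstract form in \cite{KMW} and then by Kleinbock, Moshchevitin, Warren and Weiss \cite{KMWW}. In the terminology of the latter paper, a collection $\mathcal L$ of affine subspaces is \underline{totally dense} if its union is dense and, whenever $L\in\mathcal L$ meets $W$, the members of $\mathcal L$ meeting $L\cap W$ have somewhere dense union. Following Hong, Kleinbock and Neckrasov \cite{HKN}, say that $E$ has \underline{property (TDS)} if some subcollection of $\{L_{\p,\q}:(\p,\q)\in E\}$ is totally dense.

\begin{thm}[{\cite{KMWW}; see \cite[\S1]{HKN}}]\label{thmA}
If a countable set $E$ has property {\rm(TDS)}, then \eqref{KJ} holds.
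\end{thm}

The main theorems of \cite{HKN} are sufficient conditions for (TDS). To state the one for products, call a nonempty set $P\subseteq\R^m$ \underline{logarithmically dense} in a linear subspace $H$ if $\dist(T\bh,P)=o(T)$ as $T\to\infty$ for every $\bh\in H$. This is one of the equivalent definitions in \cite[Lemma 7.1]{HKN}.

\begin{thm}[{\cite[Theorem 1.6]{HKN}}]\label{thmB}
Let $P$ be logarithmically dense in a subspace of $\R^m$ of codimension $k\le n-2$, and let $Q\subseteq\R^n\sm\{0\}$. Suppose that for every $C$ the closure of $\{\q/\|\q\|:\q\in Q,\ \|\q\|>C\}$ contains halves of two different great $k$-spheres. Then $P\times Q$ has property {\rm(TDS)} and satisfies \eqref{KJ}.
\end{thm}

Theorems 2.1 and 2.3 of \cite{HKN} treat general sets $E$. They require the closure of the set of directions of $E$ to contain certain linear subspaces or half-spaces.

\subsection{A criterion for approximation with restrictions}

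We replace all these conditions by a single one, which is also necessary.

\begin{definition}
Let $X(E)$ be the set of $A\in\mr$ for which $A\q=\p$ has two non-proportional solutions $(\p,\q)\in E$. Say that $E$ has \underline{property (DI)}, for \emph{dense intersections}, if $X(E)$ is dense in $\mr$.
\end{definition}

A set is \underline{locally finite} if all its bounded subsets are finite.

\begin{theorem}\label{criterion}
For a locally finite set $E\subseteq\R^m\times(\R^n\sm\{0\})$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $E$ has property {\rm(DI)};
\item[\rm(ii)] $\UA_E^*(\psi)$ is dense for every $\psi$;
\item[\rm(iii)] \eqref{KJ} holds;
\item[\rm(iv)] for every $\psi$, every thin $R$ and every $U$, the set $U\cap\UA_E(\psi)\sm R$ is uncountable and has Hausdorff dimension at least $m(n-2)$.
\end{itemize}
If $E\subseteq\Z^{m+n}$, they are also equivalent to
\begin{itemize}
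\item[\rm(v)] $\UA_E^*(\psi)$ is dense for at least one $\psi$ with $t\psi(t)\to0$.
\end{itemize}
When they hold, $\dim_H\UA^*_E(\psi)=m(n-2)$ for all $\psi$ that decay fast enough. The implication {\rm(i)}$\Rightarrow${\rm(iv)} is valid without local finiteness.
\end{theorem}

Property (TDS) implies (DI), and the converse fails even for products of sets of integer vectors (Theorem \ref{tds}). So, compared with Theorems \ref{thmA} and \ref{thmB}, the hypothesis is weaker and the Diophantine conclusion is stronger. Local finiteness cannot be dropped from the necessity part: for $E=\mathbb Q^m\times\{\q_0\}$ all matrices are $\psi$-uniform, while $X(E)=\varnothing$.

Some necessary conditions were known. Open sets free of intersections are used in \cite[\S6]{HKN} to rule out (TDS), and \cite[Remark 1.7]{HKN} shows that \eqref{KJ} fails for integer sets $P\times Q$ in which all but finitely many elements of $Q$ are proportional. For unrestricted approximation, Das, Fishman, Simmons and Urba\'nski \cite{DFSU} proved that the non-trivially singular matrices with infinite uniform exponent have Hausdorff dimension $m(n-2)$ and packing dimension $m(n-1)$.

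In the setting of Theorem \ref{thmB} the criterion becomes a condition on $Q$. Let $\Gr_k$ be the Grassmannian of linear subspaces of $\R^n$ of codimension $k$. A \underline{limit direction} of $Q$ is a limit of vectors $\q_j/\|\q_j\|$ with $\q_j\in Q$ and $\|\q_j\|\to\infty$.

\begin{theorem}\label{products}
Let $P$ be logarithmically dense in a subspace $H\subseteq\R^m$ of codimension $k\le n-1$, and let $Q\subseteq\R^n\sm\{0\}$. Then $P\times Q$ has property {\rm(DI)}, and hence satisfies {\rm(iv)} above, in each of the following cases:
\begin{itemize}
\item[\rm(a)] for every $C$, the subspaces containing two linearly independent vectors of $Q$ of norm greater than $C$ are dense in $\Gr_k$;
\item[\rm(b)] $P\cap H=\varnothing$, and every subspace in $\Gr_k$ contains a limit direction of $Q$.
\end{itemize}
Conversely, let $P$ and $Q$ be locally finite and let $P\times Q$ satisfy \eqref{KJ}. If $P\subseteq H$, then {\rm(a)} holds. If $P$ is disjoint from $H$ and within bounded distance of it, then {\rm(b)} holds.
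\end{theorem}

The hypothesis of Theorem \ref{thmB} is a special case of (a). Indeed, a generic $F\in\Gr_k$ meets the two closed half-spheres in non-proportional points, and a small perturbation of $F$ then contains two long independent vectors of $Q$. The mechanism behind (b) is already present in \cite[Proposition 4.3]{HKN}.

\subsection{Inhomogeneous approximation}

Approximation of a fixed target $\bb\in\R^m$ corresponds to $E=(P+\bb)\times Q$. The next statement adds a converse and sharp dimension bounds to \cite[Corollary 1.9]{HKN}. For instance, one may take all coordinates of $\p$ and $\q$ to be primes up to sign.

\begin{corollary}\label{inhom}
Let $P\subseteq\R^m$ and $Q\subseteq\R^n\sm\{0\}$ be locally finite, let $P$ be logarithmically dense in $\R^m$, and let $E=(P+\bb)\times Q$. Then \eqref{KJ} holds if and only if $Q$ contains two non-proportional vectors outside every ball. In that case
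$$\dim_H\UA_E^*(\psi)\ge m(n-2)\quad\text{and}\quad\dim_P\UA^*_E(\psi)\ge m(n-1)$$
for every $\psi$, and both are equalities when $\psi$ decays fast enough.
\end{corollary}

For unrestricted approximation of a fixed target, Aggarwal \cite{Agg} obtained upper bounds for the dimension, and Mirzadeh \cite{Mir} computed the dimension of the singular set when the target is rational. The latter result concerns rates close to $t^{-n/m}$.

\subsection{Outline of the paper}

In \S\ref{main} we state three general theorems and derive the results above from them. The geometric core of the paper is \S\ref{dich}, where (DI) is shown to force one of two local configurations. A Cantor-type construction that handles both is given in \S\ref{cantor} and applied in \S\ref{proofs}. The converse statements are proved in \S\ref{optimal}, and (DI) is compared with (TDS) in \S\ref{subcoll}. The proof of a technical lemma is postponed to \S\ref{technical}.

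\section{Main results}\label{main}

\subsection{Three general theorems}

The subspace $L_{\p,\q}$ depends only on the line $[\p,\q]:=\R(\p,\q)$. Let $\T$ be the set of such lines with $\q\ne0$; it is an open subset of the projective space of $\R^{m+n}$. We write $[E]$ for the image of $E$ in $\T$, and $L_x$ for the subspace attached to $x\in\T$. For $S\subseteq\T$ put $L(S):=\bigcup_{x\in S}L_x$; the closure $\overline S$ is taken in $\T$. We say that $L_x$ and $L_y$ \underline{cross} at $A$ if $x\ne y$ and $A\in L_x\cap L_y$.

Note that $A\in L_x$ if and only if $x$ is contained in the graph $\Gamma_A:=\{(A\q,\q):\q\in\R^n\}$. The map $A\mapsto\Gamma_A$ identifies $\mr$ with an open subset of the Grassmannian of $n$-dimensional subspaces of $\R^{m+n}$.

The sufficiency of (DI) is a local statement.

\begin{theorem}\label{lower}
Let $E$ be arbitrary and suppose that $X(E)$ is dense in $U$. Then for every $\psi$ and every thin $R$ the set $U\cap\UA_E(\psi)\sm R$ is uncountable and contains a compact set of Hausdorff dimension at least $m(n-2)$. If $E$ has property {\rm(TDS)}, then $U\cap\UA_E(\psi)\sm R$ has packing dimension at least $m(n-1)$.
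\end{theorem}

We do not know whether the bound for the packing dimension follows from (DI) alone.

\begin{theorem}\label{upper}
{\rm(a)} If $E$ is locally finite, there is a function $\psi_E$ such that for all $\psi\le\psi_E$
$$\UA_E^*(\psi)\subseteq\overline{X(E)},\qquad\dim_H\UA^*_E(\psi)\le m(n-2),\qquad\dim_P\UA^*_E(\psi)\le m(n-1).$$

{\rm(b)} If $E\subseteq\Z^{m+n}$, the inclusion holds whenever $t\psi(t)\to0$, and the bound for $\dim_H$ holds whenever $\psi$ decays faster than every power of $t$.

{\rm(c)} Let $m=1$, $n=2$, $c>0$ and $\psi(t)=c/t$. There is a set $E\subseteq\Z^3$ without property {\rm(DI)} for which $\UA_E^*(\psi)$ is dense.
\end{theorem}

The third theorem characterizes (TDS) when the limit directions of $E$ are tame, and shows that in general (TDS) is not necessary for \eqref{KJ}.

\begin{theorem}\label{tds}
{\rm(a)} Property {\rm(TDS)} implies {\rm(DI)}.

{\rm(b)} If the set of accumulation points of $[E]$ in $\T$ is semialgebraic, then {\rm(DI)} implies {\rm(TDS)}.

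{\rm(c)} For $m=1$ and $n=3$ there is a set $Q\subseteq\Z^3\sm\{0\}$ such that $\{0\}\times Q$ has {\rm(DI)} but not {\rm(TDS)}.
\end{theorem}

After passing to a subset of $E$, the situation of \cite[Theorem 2.1]{HKN} is the case of (b) in which the accumulation points fill one or two projective subspaces of dimension $m$.

\subsection{Proofs of the results in the introduction}

\begin{proof}[Proof of Theorem \ref{criterion}]
Theorem \ref{lower} gives (i)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) is clear. A locally finite $E$ is countable, so $L([E])$ is thin and (iii)$\Rightarrow$(ii). Theorem \ref{upper}(a) gives (ii)$\Rightarrow$(i) and the upper bound for the dimension. For integer sets (ii)$\Rightarrow$(v) is clear, and (v)$\Rightarrow$(i) follows from Theorem \ref{upper}(b).
\end{proof}

The following elementary facts, variants of \cite[Lemmas 3.1 and 4.1]{HKN}, are used throughout. Vectors $\bu,\bu'$ are called \underline{dual} to $\q,\q'$ if $\bu\cdot\q=\bu'\cdot\q'=1$ and $\bu\cdot\q'=\bu'\cdot\q=0$.

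\begin{lemma}\label{basic}
{\rm(a)} $\overline{L(S)}=L(\overline S)$ for every $S\subseteq\T$.

{\rm(b)} Let $L_x$ and $L_y$ cross at $A\in W$. Then they are transversal, $\dim(L_x\cap L_y)=m(n-2)$, and $L_{x'}$ and $L_{y'}$ cross at a point of $W$ for all $(x',y')$ close enough to $(x,y)$.
\end{lemma}

\begin{proof}
(a) If $A_j\to A$ and $A_j\theta_j=\p_j$ with $\|\theta_j\|=1$, then a subsequence of $(\p_j,\theta_j)$ converges to a vector $(A\theta,\theta)$ with $\|\theta\|=1$. Conversely, if $(\p_j,\theta_j)\to(A\theta,\theta)$ with $\|\theta_j\|=1$, then the matrices $A+(\p_j-A\theta_j)\theta_j^\top\in L_{\p_j,\theta_j}$ tend to $A$.

(b) Let $x=[\p,\q]$ and $y=[\p',\q']$. These are different lines in $\Gamma_A$, so $\q,\q'$ are independent, which gives the first two claims. Let $\bu,\bu'$ be the dual vectors in the span of $\q,\q'$. Keep $A$ fixed and vary $(\p,\q)$ and $(\p',\q')$ slightly. The matrix
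\begin{equation}\label{correction}
A+(\p-A\q)\bu^\top+(\p'-A\q')\bu'^\top\in L_{\p,\q}\cap L_{\p',\q'}
\end{equation}
varies continuously, and initially it equals $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Put $E=P\times Q$ and $S=[E]$, and let $\Theta$ be the set of limit directions of $Q$. In both cases every member of $\Gr_k$ meets $\Theta$; in case (a) this follows by letting $C\to\infty$. Hence the preimage $A^{-1}H$ meets $\Theta$ for every $A$.

The functions $\bh\mapsto\dist(T\bh,P)/T$ are $1$-Lipschitz, so they tend to $0$ uniformly on bounded subsets of $H$. Let $\theta=\lim\q_j/\|\q_j\|$ be a limit direction with $A\theta\in H$. There are $\p_j\in P$ with $\p_j/\|\q_j\|\to A\theta$, so $[A\theta,\theta]\in\overline S$. By Lemma \ref{basic}, $L(S)$ is dense, and for $(\p,\q)\in E$ and $A\in L_{\p,\q}$
\begin{equation}\label{test}
\text{if some }\theta\in\Theta\cap A^{-1}H\text{ is not parallel to }\q,\text{ then }A\in\overline{X(E)}.
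\end{equation}
When $\p\notin H$, no vector of $\Theta\cap A^{-1}H$ is parallel to $\q$. This settles case (b).

Let $\Omega$ be the open dense set of $A$ with $A\R^n+H=\R^m$. The map $A\mapsto A^{-1}H$ from $\Omega$ to $\Gr_k$ is continuous and $\mathrm{GL}_n(\R)$-equivariant, hence open and onto. Assume (a) and fix $A\in\Omega$. We can find $A_j\to A$ such that $A_j^{-1}H$ contains two independent vectors of $Q$ of norm greater than $j$. Take $\theta_j\in\Theta\cap A_j^{-1}H$. One of the two vectors, say $\q_j$, is not parallel to $\theta_j$. Choose $\p_j\in P$ with $\|\p_j-A_j\q_j\|=o(\|\q_j\|)$. Then the matrices
$$A_j':=A_j+(\p_j-A_j\q_j)\q_j^\top/\|\q_j\|^2\in L_{\p_j,\q_j}$$
tend to $A$. Either $\p_j\notin H$, or $A_j'\theta_j\in H$. In both cases \eqref{test} gives $A'_j\in\overline{X(E)}$, and (DI) follows.

For the converse, $E$ has (DI) by Theorem \ref{criterion}. For each $C$, a bounded set meets only finitely many $L_{\p,\q}$ with $(\p,\q)\in E$ and $\|\q\|\le C$. So the points of $X(E)\cap\Omega$ lying on none of these subspaces are dense. If $P\subseteq H$, applying $A\mapsto A^{-1}H$ to them gives (a). In any case every $A$ is a limit of matrices $A_j$ with $A_j\q_j\in P$, $\q_j\in Q$ and $\|\q_j\|\to\infty$. If $P$ is within bounded distance of $H$, it follows that $A^{-1}H$ meets $\Theta$, which gives (b).
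\end{proof}

\begin{proof}[Proof of Corollary \ref{inhom}]
The set $P+\bb$ is logarithmically dense in $\R^m$, so the equivalence is the case $k=0$ of Theorem \ref{products}. When the condition on $Q$ holds, $E$ has (TDS) by Theorem \ref{thmB}. Now apply Theorems \ref{lower} and \ref{upper}(a).
\end{proof}

\subsection{Examples}

In both examples $k=1$ and the limit directions of $Q$ contain no arc of a great circle, so Theorem \ref{thmB} does not apply.

\begin{example}
Let $n=3$, $P=\Z^{m-1}\times\{0\}$ and $Q=\{(a^3,a^2b,\pm b^3):(a,b)\in\Z^2\sm\{0\}\}$. The limit directions of $Q$ form two cubic curves in the projective plane with two common points. Every projective line meets both curves, so Theorem \ref{products}(a) applies.
\end{example}

\begin{example}
Let $m=1$, $n=4$ and $Q=\{(a^3,a^2b,ab^2,b^3):(a,b)\in\Z^2\sm\{0\}\}$, so that $A$ is a real binary cubic form. Take $E=\{\beta\}\times Q$. Every such form has a nontrivial real zero, so for $\beta\neq0$ Theorem \ref{products}(b) gives \eqref{KJ}. For $\beta=0$ the set $X(E)$ consists of the forms with two distinct rational projective roots. By Theorems \ref{lower} and \ref{upper}(b), for each $\psi$ with $t\psi(t)\to0$ the closure of $\UA_E^*(\psi)$ is then exactly the set of forms with nonnegative discriminant.
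\end{example}

\section{Two configurations forced by dense intersections}\label{dich}

\begin{definition}
A set $S_0\subseteq\T$ is a \underline{web in $V$} if $L(S_0)$ meets $V$ and, for every $x\in S_0$, the points at which $L_x$ crosses some $L_y$ with $y\in S_0$ are dense in $L_x\cap V$.

A nonempty set $S_1\subseteq\T$ is \underline{rich} if for every open $N\subseteq\T$ meeting $S_1$ the set $L(S_1\cap N)$ is somewhere dense, and the lines in $S_1\cap N$ span a subspace of $\R^{m+n}$ of dimension at least $m+2$.
\end{definition}

A web is a weak local form of a totally dense collection. Property (DI) does not guarantee a web (see \S\ref{example}), but the next proposition provides a substitute.

\begin{proposition}\label{dichotomy}
Let $X(E)$ be dense in $U$, and put $S=[E]$. Then at least one of the following holds:
\begin{itemize}
\item[\rm(I)] $S$ contains a web in some $V\subseteq U$;
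\item[\rm(II)] $S$ contains disjoint rich sets $S_1,S_2$ such that $L_x\cap L_y\cap U\neq\varnothing$ for all $x\in S_1$, $y\in S_2$.
\end{itemize}
\end{proposition}

Call $x\in\T$ \underline{essential} (for $S$ in $U$) if for every neighborhood $N$ of $x$ the set $L(S\cap N)\cap U$ is somewhere dense. Let $D$ be the set of essential points. Each of them is an accumulation point of $S$.

\begin{lemma}\label{essential}
{\rm(a)} If $S'\subseteq S$ and $L(S')$ is dense in $V\subseteq U$, then $V\subseteq L(D\cap\overline{S'})$.

{\rm(b)} If an open set $N\subseteq\T$ meets $D$, then $L(D\cap N)$ has nonempty interior.
\end{lemma}

\begin{proof}
(a) Let $A\in V$. The lines in $\Gamma_A$ form a compact subset of $\T$. If none of them is in $D\cap\overline{S'}$, this subset is covered by finitely many open sets $N_i$ with $L(S'\cap N_i)\cap U$ nowhere dense. The set $L(\T\sm\bigcup N_i)$ is closed by Lemma \ref{basic}(a) and does not contain $A$. So $L(S')$ is nowhere dense near $A$, a contradiction.

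(b) Apply (a) to $S'=S\cap N'$, where $N'$ is an open set meeting $D$ with $\overline{N'}\subseteq N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
By Lemma \ref{basic}(b), a set $S_0$ with $L(S_0)\cap V\ne\varnothing$ is a web in $V$ as soon as
\begin{equation}\label{webtest}
V\subseteq L\big(\overline{S_0}\sm\{x\}\big)\quad\text{for every }x\in S_0.
\end{equation}
Assume that (I) fails.

\medskip\noindent{\bf Step 1.} \emph{If $S',S''\subseteq S$ have disjoint closures, then $L(S')$ and $L(S'')$ are not both dense in any $V\subseteq U$.} Otherwise $V\subseteq L(\overline{S'})\cap L(\overline{S''})$, and $S_0=S'\cup S''$ satisfies \eqref{webtest}.

\medskip\noindent{\bf Step 2.} \emph{The set $L(S\sm D)$ is nowhere dense in $U$.} If it were dense in $V\subseteq U$, Lemma \ref{essential}(a) would give $V\subseteq L(D\cap\overline{S\sm D})$, and $S_0=S\sm D$ would satisfy \eqref{webtest}.

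\medskip\noindent{\bf Step 3.} \emph{If an open set $N$ meets $D$, then the lines in $D\cap N$ do not all lie in one subspace $\Lambda$ of dimension $m+1$.} Suppose they do. Take an open $N'$ meeting $D$ with $\overline{N'}\subseteq N$. Then $L(S\cap N')$ is dense in some $V\subseteq U$. By Steps 1 and 2, both $L(S\sm N)$ and $L(S\sm D)$ are nowhere dense in $V$, so some $W\subseteq V$ misses them. Thus every $x\in S$ with $L_x\cap W\ne\varnothing$ belongs to $D\cap N$, and so $\dim(\Gamma_A\cap\Lambda)\ge2$ for all $A\in X(E)\cap W$. But $\dim(\Gamma_A\cap\Lambda)=1$ for an open dense set of $A$. This contradicts the density of $X(E)$ in $W$.

\medskip
By Step 2, some $V\subseteq U$ misses $L(S\sm D)$. Choose $x_1,x_2\in S$ whose subspaces cross in $V$. By Lemma \ref{basic}(b) they have disjoint open neighborhoods $N_1,N_2$ such that $L_x\cap L_y\cap V\neq\varnothing$ for all $x\in N_1$ and $y\in N_2$. Put $S_i=S\cap N_i$. The choice of $V$ forces $S_i\subseteq D$, which gives the first requirement of richness. Since $S_i$ is dense in $D\cap N_i$, Step 3 gives the second. So (II) holds.
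\end{proof}

In case (II) we shall need to know that the intersections cannot be trapped in a hypersurface. Call $\mathcal Y\subseteq S_1\times S_2$ \underline{separately open} if all its sections $\{x:(x,y)\in\mathcal Y\}$ and $\{y:(x,y)\in\mathcal Y\}$ are relatively open in $S_1$ and $S_2$ respectively.

\begin{lemma}\label{escape}
Let $S_1,S_2$ be disjoint rich sets, and let $\mathcal Y\subseteq S_1\times S_2$ be nonempty and separately open, with $L_x\cap L_y\cap W\ne\varnothing$ for all $(x,y)\in\mathcal Y$. Let $f$ be a $C^1$ function on $W$ without critical points. Then there is $(x,y)\in\mathcal Y$ such that $f$ is not identically zero on $L_x\cap L_y\cap W$.
\end{lemma}

The proof is in \S\ref{technical}.

\section{A general Cantor construction}\label{cantor}

Let $Y\subseteq\mr$ be a $G_\delta$ set, and let $\mathcal F$ be a family of affine subspaces such that $Y\cap F$ is relatively open in $F$ for each $F\in\mathcal F$. Fix $V$. A closed Euclidean ball $B\subseteq V$ is \underline{admissible} if its center lies on some $F\in\mathcal F$ with $F\cap B\subseteq Y$. We write $\lambda B$ for the concentric ball with radius multiplied by $\lambda$.

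\begin{lemma}\label{cantorlemma}
Let $d\ge0$ be an integer. Suppose that an admissible ball exists and that the following holds.
\begin{itemize}
\item[$(*)$] For every admissible ball $B$ and every function $f$ that is analytic and has no critical points in a neighborhood of $B$, there is a $d$-dimensional affine subspace $\Pi$ of some $F\in\mathcal F$ such that $\Pi$ meets $\frac12B$, $\Pi\cap B\subseteq Y$, and $f$ is not identically zero on $\Pi\cap B$.
\end{itemize}
Then for every thin $R$ the set $Y\cap V\sm R$ contains a nonempty compact set of Hausdorff dimension at least $d$.
\end{lemma}

\begin{proof}
Write $Y=\bigcap_{j\ge1}G_j$ with $G_j$ open. Cover $R$ by compact sets $C_j$, $j\ge1$, where $C_j$ lies in the zero set of an analytic function $f_j$ without critical points on an open set $O_j\supseteq C_j$. We construct finite families $\mathcal B_j$, $j\ge0$, of admissible balls of a common radius $\rho_j\le e^{-j^2}$. We always take $\rho_j$ so small that any ball of this radius meeting $C_{j+1}$ lies in $O_{j+1}$. Let $\mathcal B_0$ consist of one small admissible ball.

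Let $B\in\mathcal B_{j-1}$. Apply $(*)$ with $f=f_j$ if $B$ meets $C_j$, and with any nonzero linear function otherwise. The set $\Pi\cap\frac34B$ contains a $d$-dimensional disc of radius $\rho_{j-1}/4$. By analyticity, $C_j$ meets this disc in a set of $d$-dimensional measure zero (an empty set if $d=0$). So the disc has a compact subset $K_B$ that misses $C_j$ and carries at least half of its measure.

Put $c=\frac12\cdot16^{-d}$. Comparing volumes, we see that a maximal $4\rho_j$-separated subset of $K_B$ has at least $n_j:=\lceil c(\rho_{j-1}/\rho_j)^d\rceil$ points. The \emph{children} of $B$ are the balls of radius $\rho_j$ centered at $n_j$ of these points, and $\mathcal B_j$ is the family of all children. Each $K_B$ is a compact subset of the relatively open set $Y\cap F$. So if $\rho_j$ is small enough, the children of every $B\in\mathcal B_{j-1}$ are admissible and lie in $B\cap G_j\sm C_j$.

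The set $K:=\bigcap_j\bigcup_{B\in\mathcal B_j}B$ is nonempty, compact and contained in $Y\cap V\sm R$. Let $d>0$, and let $\mu$ be the probability measure on $K$ that gives each ball of $\mathcal B_j$ the mass
$$(n_1\cdots n_j)^{-1}\le c^{-j}(\rho_j/\rho_0)^d.$$
Distinct balls of $\mathcal B_{j-1}$ are at least $2\rho_{j-1}$ apart. So a ball $Z$ of diameter $\rho\in[\rho_j,\rho_{j-1})$ meets at most one of them. It meets $O((\rho/\rho_j)^d)$ children of that one, because their centers are $4\rho_j$-separated points of a $d$-dimensional plane. Since $\rho<e^{-(j-1)^2}$, we get
$$\mu(Z)\ll c^{-j}\rho^d\ll_\varepsilon\rho^{d-\varepsilon}\quad\text{for every }\varepsilon>0.$$
The mass distribution principle \cite[Chapter 4]{F} gives $\dim_HK\ge d$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{proofs}

Put $S=[E]$ and $d=m(n-2)$. For $j_0\in\N$ define
$$Y:=\bigcap_{j\ge j_0}\big\{A:\ |A\q-\p|<\psi(j+1)\text{ for some }(\p,\q)\in E\text{ with }|\q|\le j\big\}.$$
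This is a $G_\delta$ set, and $Y\subseteq\UA_E(\psi)$ because $\psi$ is non-increasing. For $(\p,\q)\in E$, the subspace $L_{\p,\q}$ lies in all the open sets of this intersection with $j\ge|\q|$. Therefore
\begin{equation}\label{relopen}
Y\cap L_x\text{ is relatively open in }L_x\text{ for every }x\in S,
\end{equation}
and any one prescribed $L_x$ lies in $Y$ if $j_0$ is large. This is the observation underlying Khintchine's construction, and it is all that we use about $\psi$.

\subsection{Hausdorff dimension and uncountability}

We check the hypotheses of Lemma \ref{cantorlemma} in the two cases of Proposition \ref{dichotomy}. Uncountability then follows, since a thin set stays thin when countably many points are added to it.

\medskip\noindent{\bf Case (I).} Let $S_0$ be a web in $V\subseteq U$, and take $\mathcal F=\{L_x:x\in S_0\}$. Choose $j_0$ so that $Y$ contains a member of $\mathcal F$ meeting $V$. Then admissible balls exist.

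Let $B$ and $f$ be as in $(*)$, with the center of $B$ on $L_x$ and $L_x\cap B\subseteq Y$. Some $L_y$ with $y\in S_0$ crosses $L_x$ at an interior point $A$ of $\frac12B$. By transversality, the restriction of $f$ to at least one $F\in\{L_x,L_y\}$ has nonzero differential at $A$. So there are points $A'\in F$ arbitrarily close to $A$ with $f(A')\neq0$. Put
$$\Pi:=(L_x\cap L_y)+(A'-A)\subseteq F.$$
The compact set $L_x\cap L_y\cap B$ lies in $Y\cap F$, which is relatively open in $F$. Hence, if $A'$ is close enough to $A$, we have $\Pi\cap B\subseteq Y$ and $A'\in\Pi\cap\frac12B$. This proves $(*)$.

\medskip\noindent{\bf Case (II).} Take $V=U$ and $\mathcal F=\{L_x\cap L_y:x\in S_1,\ y\in S_2\}$. By \eqref{relopen}, $Y$ meets each member of $\mathcal F$ in a relatively open set. Choose $j_0$ so that $Y$ contains some $L_x$ with $x\in S_1$. Then admissible balls exist. Given $B$ and $f$ as in $(*)$, let $W$ be the interior of $\frac12B$, and put
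$$\mathcal Y:=\big\{(x,y)\in S_1\times S_2:\ L_x\cap L_y\cap W\neq\varnothing,\ \ L_x\cap L_y\cap B\subseteq Y\big\}.$$
This set is nonempty because $B$ is admissible.

We claim that $\mathcal Y$ is separately open. The first condition is open by Lemma \ref{basic}(b). Suppose that $(x,y)\in\mathcal Y$, $x_i\to x$ and $A_i\in L_{x_i}\cap L_y\cap B\sm Y$. A subsequence of $A_i$ converges to a point of $L_x\cap L_y\cap B\subseteq Y$. All the $A_i$ lie in $L_y$, so this contradicts \eqref{relopen}. The same argument applies to the second coordinate, and the claim follows.

Lemma \ref{escape} now provides $(x,y)\in\mathcal Y$ such that $\Pi=L_x\cap L_y$ satisfies $(*)$.

\subsection{Packing dimension}

Let $S_0\subseteq S$ define a totally dense collection. If $x\in S_0$ and $L_x$ meets $W$, then the members meeting $L_x\cap W$ have somewhere dense union, so one of them differs from $L_x$. Thus
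\begin{equation}\label{tdsweb}
L(S_0)\text{ is dense, and $S_0$ is a web in every open set.}
\end{equation}
Choose $j_0$ so that $Y\cap U\cap L(S_0)\ne\varnothing$, and let $Z$ be the closure of this set in $Y\cap U$. Then $Z$ is a nonempty $G_\delta$ set, hence a Baire space.

By \eqref{relopen}, every nonempty relatively open subset $Z'$ of $Z$ contains a nonempty open piece of some $L_x$ with $x\in S_0$. This piece contains a point where $L_x$ crosses some $L_y$ with $y\in S_0$. By \eqref{relopen} again, $Z'$ also contains a neighborhood of that point in $L_y$. By transversality, $Z'$ is not contained in any of the compact sets $C_j$ that cover $R$ in the proof of Lemma \ref{cantorlemma}. Nor is it contained in a set of upper box dimension less than $\dim L_x=m(n-1)$.

A set of packing dimension less than $m(n-1)$ is covered by countably many compact sets of upper box dimension less than $m(n-1)$; see \cite[Chapter 3]{F}. If $Z\sm R$ were such a set, $Z$ would be meagre in itself. Hence $\dim_P(Z\sm R)\ge m(n-1)$. \qed

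\section{On optimality: proof of Theorem \ref{upper}}\label{optimal}

We use the classical comparison of consecutive approximations. Let $E$ be locally finite, put $d=m(n-2)$, and consider the finite sets
$$E_j:=\{(\p,\q)\in E:|\q|\le j,\ |\p|\le j^2\}.$$
Let $\psi(t)\to0$ and $A\in\UA_E^*(\psi)$. For large $j$ let $\br_j\in E$ solve \eqref{system} with $t=j$. Then $\br_j\in E_j$ for large $j$, and
\begin{equation}\label{switch}
\br_j\text{ and }\br_{j+1}\text{ are non-proportional for infinitely many }j.
\end{equation}
Indeed, otherwise $\br_j=\lambda_j(\p,\q)$ for a fixed $(\p,\q)\in E$ and all large $j$. Local finiteness gives $\inf|\lambda_j|>0$. Then $|\lambda_j|\,|A\q-\p|\le\psi(j)$ forces $A\in L_{\p,\q}$, which is excluded.

\begin{proof}[Proof of {\rm(a)}]
Let $B_j\subseteq\mr$ be the closed ball of radius $j$ about $0$. The compact sets $K_j:=B_j\cap X(E_{j+1})$ and $K_j':=B_j\cap L([E_j])$ lie in finite unions of affine subspaces of dimensions $d$ and $d+m$ respectively. So we can choose $0<\delta_j<1/j$ such that the $\delta_j$-neighborhood of $K_j$ has a cover by sets $Z_i$ with
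$$\sum_i(\operatorname{diam}Z_i)^{d+1/j}\le2^{-j}.$$
We can also choose $\eta_j\downarrow0$ such that, for each $\delta\le\eta_j$, the set $K_j'$ is covered by at most $\delta^{-d-m-1/j}$ balls of radius $\delta$. By compactness there are $\varepsilon_j\downarrow0$ such that, for $A\in B_j$:
\begin{itemize}
\item if $|A\q-\p|\le\varepsilon_j$ for two non-proportional elements of $E_{j+1}$, then $A$ is within $\delta_j$ of a point of $K_j$;
\item if $|A\q-\p|\le\varepsilon_j$ for an element of $E_j$, then $A$ is within $\eta_{j+1}$ of a point of $K_j'$.
\end{itemize}
Put $\psi_E(t):=\varepsilon_{\lceil t\rceil}$, and let $A\in\UA_E^*(\psi_E)$. By \eqref{switch}, $A$ is within $\delta_j$ of $K_j$ for infinitely many $j$. Hence $A\in\overline{X(E)}$. Moreover, the covers above show that the set of such $A$ has zero $s$-dimensional Hausdorff measure for every $s>d$.

Also, there is $j_0$ such that $A$ is within $\eta_{j+1}$ of $K'_j$ for all $j\ge j_0$. Fix $j_0$. For $j\ge j_0$ and $\eta_{j+1}\le\delta\le\eta_j$, the set of all such $A$ is covered by $\delta^{-d-m-1/j}$ balls of radius $2\delta$. Its upper box dimension is therefore at most $d+m$. Taking the union over $j_0$ gives the bound for $\dim_P$.
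\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Take a large $j$ as in \eqref{switch}, and write $\br_j=(\p,\q)$ and $\br_{j+1}=(\p',\q')$. The errors $\be=A\q-\p$ and $\be'=A\q'-\p'$ have supremum norm at most $\psi(j)$. Suppose that $\q=a\q_0$ and $\q'=a'\q_0$ with $\q_0\in\Z^n$ and $a,a'\in\Z$. Then $a\p'-a'\p=a'\be-a\be'$ is a nonzero integer vector of norm at most $2(j+1)\psi(j)<1$, which is impossible.

So some $2\times2$ minor of the matrix with columns $\q,\q'$ is a nonzero integer. Cramer's rule gives dual vectors with $|\bu|,|\bu'|\le j+1$, and \eqref{correction} shows that
$$\dist\big(A,X(E_{j+1})\big)\ll j\psi(j)\quad\text{for infinitely many }j.$$
This proves the inclusion. The set $X(E_{j+1})$ is a union of $j^{O(1)}$ affine subspaces of dimension $d$. So, within a fixed ball, the neighborhood in question is covered by $j^{O(1)}(j\psi(j))^{-d}$ balls of radius $j\psi(j)$. If $\psi$ decays faster than every power, then $\sum_jj^{O(1)}(j\psi(j))^\varepsilon<\infty$ for each $\varepsilon>0$, and hence $\dim_H\UA_E^*(\psi)\le d$.
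\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $\Delta\subseteq\R^2$ be the closed disc of radius $c$ about $0$. Let $E$ consist of all integer vectors $(p,\q)$ with $\q\ne0$ such that $p=0$ or $L_{p,\q}\cap\Delta=\varnothing$. Then $X(E)\cap\Delta=\{0\}$, so (DI) fails. All rational points outside $\Delta$ belong to $X(E)$, so $\UA_E^*(\psi)$ is dense outside $\Delta$ by Theorem \ref{lower}.

Now let $A=(a_1,a_2)\in\Delta\sm\{0\}$, say with $|a_1|\le|a_2|$. For $t\ge1$, Dirichlet's theorem gives integers with $1\le q_1\le t$, $|q_2|\le q_1$ and $|q_1a_1/a_2+q_2|\le1/t$. Thus $|A\q|\le c/t$. So $\UA_E^*(\psi)$ contains all of $\Delta$ except countably many lines.
\end{proof}

\section{Dense intersections and totally dense subcollections}\label{subcoll}

Theorem \ref{tds}(a) follows at once from \eqref{tdsweb}.

\subsection{Proof of Theorem \ref{tds}(b)}

We use two standard facts \cite[Chapters 2 and 9]{BCR}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic set has a finite stratification by smooth manifolds that is compatible with any given semialgebraic subset.

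Let $S=[E]$, let $S^a$ be its set of accumulation points, and let $D$ be the set of points essential for $S$ in $\mr$. By (DI) and Lemma \ref{essential}(a), $L(D)=\mr$. By Lemmas \ref{basic}(a) and \ref{essential}(b), $x\in D$ if and only if $L(S^a\cap N)$ has nonempty interior for every open neighborhood $N$ of $x$. So $D$ is semialgebraic.

Call $x\in D$ \emph{bad} if there is an open ball $W$ such that
\begin{equation}\label{bad}
L_x\cap W\neq\varnothing\quad\text{and}\quad L_x\cap W\cap L(D\sm\{x\})=\varnothing.
\end{equation}
The bad points form a semialgebraic set. Let $S_0$ be obtained from $S$ by deleting them. We claim that
\begin{equation}\label{claim}
D\subseteq\overline{S_0}.
\end{equation}

Suppose that an open set $N$ meets $D$ and misses $S_0$. Since $D\subseteq\overline S$, the bad points are dense in $D\cap N$. By stratification, $D\cap N$ has a nonempty relatively open subset $Z$ that is a smooth manifold and consists of bad points. For fixed $W$, condition \eqref{bad} defines a locally closed subset of $Z$: its first half is open in $x$, and its second half is closed by Lemma \ref{basic}(b). Countably many balls $W$ suffice. By Baire's theorem we may therefore shrink $Z$ so that one $W$ serves all $x\in Z$.

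By Lemma \ref{essential}(b), $L(Z)$ has nonempty interior. It is a smooth image of a manifold of dimension $\dim Z+m(n-1)$, so $\dim Z\ge m$. Fix $x=[\p,\q]\in Z$, and let $\Lambda$ be the tangent space at $(\p,\q)$ to the cone over $Z$. It contains $x$ and has dimension at least $m+1$. Hence $\Gamma_A+\Lambda=\R^{m+n}$ for generic $A\in L_x\cap W$. Choose $\bu$ with $\bu\cdot\q=1$. For such $A$ the map
$$Z\times L_x\to L(Z),\qquad([\tilde\p,\tilde\q],\tilde A)\mapsto\tilde A+\frac{(\tilde\p-\tilde A\tilde\q)\bu^\top}{\bu\cdot\tilde\q},$$
is a submersion into $\mr$ at $(x,A)$. Indeed, the image of its differential contains the directions of $L_x$ and all matrices $\mathbf v\bu^\top$ with $\mathbf v\in\R^m$. So $L(Z)\cap W$ contains an open set $V$.

By \eqref{bad}, each point of $V$ lies on $L_s$ for exactly one $s\in D$, and this $s$ is in $Z$. Therefore $X(E)\cap V\subseteq L(S\sm D)\subseteq L(S_0)$, and $L(S_0)$ is dense in $V$. Lemma \ref{essential}(a) gives $V\subseteq L(D\cap\overline{S_0})$. So $\overline{S_0}$ meets $Z\subseteq N$, a contradiction. This proves \eqref{claim}.

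By \eqref{claim}, $L(S_0)$ is dense. Let $x\in S_0$ and let $W$ meet $L_x$. There is $s\in D$ such that $L_s$ crosses $L_x$ in $W$: if $x\notin D$ this holds because $L(D)=\mr$, and if $x\in D$ because $x$ is not bad. The same is then true for all points of an open neighborhood $N$ of $s$. By \eqref{claim}, the closure of $L(S_0\cap N)$ contains $L(D\cap N)$, which has nonempty interior. So $S_0$ defines a totally dense collection. \qed

\subsection{Dense intersections without a web: proof of Theorem \ref{tds}(c)}\label{example}

We first construct rational lines in $\R^2$ whose crossing points are dense in the plane but nowhere dense in each line.

At every stage we have finitely many chosen lines and finitely many \emph{marks}. A mark is a nondegenerate closed segment that lies on one chosen line and misses the others. A line is \emph{free} if it misses all marks; this is an open condition. We start with no lines and maintain the following property:
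\begin{equation}\label{free}
\text{every point outside the marks lies on a free line.}
\end{equation}
Two operations are available.

\medskip\noindent{\bf Adding a crossing.} Given an open disc, \eqref{free} yields a free line meeting it. By perturbation we find two new free rational lines crossing in the disc, and we add them.

\medskip\noindent{\bf Adding a mark.} Let $I$ be an open interval on a chosen line $\ell$ that meets no mark. Pick $z\in I$ on no other chosen line. We claim that a short enough segment of $I$ centered at $z$ can be marked without violating \eqref{free}. If not, there are segments $\sigma_j$ shrinking to $z$, and points $a_j$ at which \eqref{free} fails once $\sigma_j$ is marked. The $a_j$ are bounded, because a bounded set subtends a small angle at a distant point. So we may assume $a_j\to a$.

Suppose that $a=z$ or that $a$ is on an old mark, and let $\ell'$ be the chosen line through $a$. For large $j$, the marks not on $\ell'$ lie in a fixed compact set disjoint from $\ell'$, so all lines close to $\ell'$ miss them. If $a_j\notin\ell'$, take the parallel to $\ell'$ through $a_j$. If $a_j\in\ell'$, rotate $\ell'$ slightly about $a_j$. Either way we get a free line through $a_j$.

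For any other $a$, some line through $a$ misses the old marks and $z$, and its translate through $a_j$ is free for large $j$. Both cases contradict the choice of $a_j$, which proves the claim.

\medskip
Interleave the two operations so as to treat a countable base of discs in the plane and a countable base of intervals on every chosen line. The crossing points are then dense in $\R^2$. On each line the interiors of the marks form an open dense set without crossing points.

Let $Q$ contain one integer vector $(q_1,q_2,q_3)$ for each chosen line $q_1a_1+q_2a_2+q_3=0$. The plane $L_{0,\q}\subseteq\R^3$ is spanned by a copy of that line in the affine plane $a_3=1$. So the crossing points of these planes are dense in $\R^3$ and nowhere dense in each plane. Thus $\{0\}\times Q$ has (DI), while its image in $\T$ contains no web in any open set. By \eqref{tdsweb} it does not have (TDS). \qed

\section{Proof of Lemma \ref{escape}}\label{technical}

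\noindent{\bf Step 1: tangent spaces to a rich set.} For $x\in S_i$ let $\tau_x\subseteq T_x\T$ be the common kernel of the differentials at $x$ of all $C^1$ functions that vanish on $S_i$ near $x$. Choose such functions whose differentials form a basis of the annihilator of $\tau_x$. Near $x$ their common zero set is a $C^1$ manifold $Z$ of dimension $\dim\tau_x$. It contains every $x'\in S_i$ close to $x$, and $\tau_{x'}\subseteq T_{x'}Z$ for these points.

For a small neighborhood $N$ of $x$ we have $\overline{S_i\cap N}\subseteq Z$. By richness and Lemma \ref{basic}(a), $L(Z)$ has nonempty interior. It is a $C^1$ image of a manifold of dimension $\dim Z+m(n-1)$, so
$$\dim\tau_x\ge m\quad\text{for all }x\in S_i.$$
Consequently, if $\dim\tau_x=m$, then $\tau_{x'}=T_{x'}Z$ for all $x'\in S_i$ near $x$, and $\tau_{x'}$ depends continuously on $x'$.

Let $\Lambda_x\subseteq\R^{m+n}$ be the preimage of $\tau_x$ under the differential of $(\p,\q)\mapsto[\p,\q]$ at any nonzero point of $x$. Then $x\subseteq\Lambda_x$ and $\dim\Lambda_x=\dim\tau_x+1\ge m+1$.

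\medskip\noindent{\bf Step 2: a pair in general position.} We find $(x,y)\in\mathcal Y$ with
\begin{equation}\label{general}
\dim(\Lambda_x+y)\ge m+2\quad\text{and}\quad\dim(\Lambda_y+x)\ge m+2.
\end{equation}
We first arrange that the first inequality holds and survives small moves of $x$ within $S_1$. If $\dim\tau_x>m$ for all $(x,y)\in\mathcal Y$, any pair in $\mathcal Y$ will do. Otherwise take a pair with $\dim\tau_x=m$. Since $S_2$ is rich and $\mathcal Y$ is separately open, we can move $y$ so that $y\not\subseteq\Lambda_x$ without leaving $\mathcal Y$. This survives small moves of $x$ by Step 1.

If now $\dim\tau_y>m$, we are done. If not, we use the richness of $S_1$ to move $x$ slightly, staying in $\mathcal Y$, so that $x\not\subseteq\Lambda_y$. This gives \eqref{general}.

As $A$ runs over $L_x\cap L_y\cap W$, the spaces $\Gamma_A/(x+y)$ fill a nonempty open set of $(n-2)$-dimensional subspaces of $\R^{m+n}/(x+y)$. This quotient has dimension $m+n-2$, and by \eqref{general} the images of $\Lambda_x$ and $\Lambda_y$ in it have dimension at least $m$. So we can fix $A\in L_x\cap L_y\cap W$ with
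\begin{equation}\label{transversal}
\Gamma_A+\Lambda_x=\Gamma_A+\Lambda_y=\R^{m+n}.
\end{equation}

\medskip\noindent{\bf Step 3: differentiation.} Suppose that the conclusion of the lemma is false. Write $x=[\p,\q]$ and $y=[\p',\q']$, and let $\bu,\bu'$ be dual to $\q,\q'$. For $\tilde x=[\tilde\p,\tilde\q]$ near $x$ put
$$A(\tilde x):=A+\frac{(\tilde\p-A\tilde\q)\bu^\top}{\bu\cdot\tilde\q}\ \in\ L_{\tilde x}\cap L_y\cap W.$$
Since $\mathcal Y$ is separately open, the function $\tilde x\mapsto f(A(\tilde x))$ vanishes on $S_1$ near $x$. So its differential at $x$ vanishes on $\tau_x$. This means that $df_A$ annihilates $(\dot\p-A\dot\q)\bu^\top$ for all $(\dot\p,\dot\q)\in\Lambda_x$. By \eqref{transversal}, the vectors $\dot\p-A\dot\q$ fill $\R^m$. Thus $df_A(\mathbf v\bu^\top)=0$ for all $\mathbf v\in\R^m$, and by symmetry $df_A(\mathbf v\bu'^\top)=0$ as well.

Finally, $f$ vanishes on $L_x\cap L_y\cap W$, so $df_A(C_0)=0$ whenever $C_0\q=C_0\q'=0$. Every $C\in\mr$ can be written as
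$$C=(C\q)\bu^\top+(C\q')\bu'^\top+C_0$$
with such a matrix $C_0$. Hence $df_A=0$, which contradicts the assumption on $f$. \qed

\end{document}
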